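# Promotion of Kreweras words reverses a path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopkins and Rubey proved that $3n$ promotions of a Kreweras word of length $3n$ exchange its $B$'s and $C$'s. We give a short, self-contained proof. Each word determines a network whose edges run from left to right, and promotion reverses one path in this network. After $3n$ promotions the terminals are back in their original order. Since a path and its reverse cannot both run from left to right, the $A$'s are back in their original places.

## 1. Introduction

Fix $n\ge1$ and put $N=3n$. A *Kreweras word* has $n$ copies of each of the letters $A,B,C$, and each of its prefixes has at least as many $A$'s as $B$'s and at least as many $A$'s as $C$'s [K]. Given such a word $w$, take its shortest nonempty prefix in which one of these two inequalities is an equality. This prefix has the form $AuL$ with $L\in\{B,C\}$. *Promotion* is the map

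$$w=A\,u\,L\,v\quad\longmapsto\quad \operatorname{Pro}(w)=u\,A\,v\,L .$$

It is Schützenberger's promotion on the linear extensions of the poset $\mathsf V\times[n]$.

**Theorem** (Hopkins–Rubey [HR, Theorem 1.2]). *For every Kreweras word $w$ of length $3n$, the word $\operatorname{Pro}^{3n}(w)$ is obtained from $w$ by exchanging $B$ and $C$. In particular, $\operatorname{Pro}^{6n}(w)=w$.*

**Previous work.** The simplest proof I know of is the original one [HR, §3]. Adenbaum [A] extended the result to $P$-strict promotion by generalizing the same methods.

Hopkins and Rubey draw $w$ as an arc diagram and prescribe turning rules at its crossings. The resulting trips define a permutation $\sigma_w$ and a sign sequence $\varepsilon_w$. Their proof then has two parts.

1. They show that $(\sigma_w,\varepsilon_w)$ determines $w$, by analysing the alternation of turns and the nesting of arcs along an arbitrary trip.
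2. They follow all trips through the change of diagram caused by promotion. This shows that $\sigma_w$ rotates and that $\varepsilon_w$ rotates with a sign change.

**What is new.** The proof below uses no trips, turning rules or permutation, and it does not reconstruct a word from an invariant. Part 2 is replaced by the observation that promotion reverses a single directed path. Part 1 is replaced by a direct comparison of two orientations of one graph, which uses only that arcs run from left to right. The proof consists of one lemma and two short steps, and it relies on no outside result.

**Credit.** The arc diagram, the table of arcs in §3 and the labelling of an $A$ by its nearer partner come from [HR, §3]. What we need about them is proved here. The undirected graph underlying our network is the web of [HR, §5], whose construction is close to Tymoczko's [T]. In [HR] the web is studied after the theorem is proved, and it is remarked without details that promotion swaps edge colours along trips. Reversing paths is a standard tool for flows and for perfect orientations of plabic graphs [P, PSW].

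## 2. The network of a word

Write a Kreweras word $w$ on consecutive integer points of a line. Ignoring the $C$'s, match the $A$'s with the $B$'s as opening and closing parentheses, and join each matched pair by a *blue arc*. In the same way, ignoring the $B$'s, join the $A$'s to the $C$'s by *red arcs*. Whether two letters are matched depends only on them and the letters between them. The *type* of an $A$ is the letter, $B$ or $C$, at the end of its shorter arc.

Draw the arcs as semicircles above the line, directed from left to right. Arcs of the same colour are disjoint. Arcs of different colours meet at most once: they start at the same $A$, or their endpoints alternate and they cross. The arcs that cross a given arc all have the same colour, so they are disjoint from one another. Hence:

> **(O)** The arcs that cross an arc $\alpha$ do so in the left-to-right order of their endpoints under $\alpha$.

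The *network* $G(w)$ is the directed graph obtained by stretching each meeting point of two arcs into an edge shared by both:

- A crossing becomes an edge $t\to s$. Both arcs arrive at $t$ and leave from $s$.
- An $A$ at position $i$ becomes an edge $i\to s$. Both arcs leave from $s$.

The other edges are the pieces into which the meeting points cut the arcs. Edges carry no colours. We call the $N$ positions *terminals* and all other vertices *inner*. Two properties are immediate, the second because arcs run from left to right.

> **(G1)** Each terminal lies on exactly one edge. This edge leaves the terminal if and only if the letter there is $A$.
>
> **(G2)** If there is a directed walk from terminal $i$ to a different terminal $j$, then $i<j$.

## 3. One promotion

Write $w$ on positions $1,\dots,N$ and $\operatorname{Pro}(w)$ on positions $2,\dots,N+1$, so that the factors $u$ and $v$ do not move. All our definitions are symmetric in $B$ and $C$, so it suffices to treat the case $L=B$.

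**Lemma.** *Let $w=AuBv$ and $\operatorname{Pro}(w)=uAvB$ be as in the definition of promotion, and let $b$ be the position between $u$ and $v$.*

*(a) The first $A$ of $w$ has type $B$, and the new $A$ at position $b$ has type $C$. The $A$'s in $u$ and $v$ keep their types.*

*(b) The network $G(\operatorname{Pro}(w))$ is obtained from $G(w)$ by reversing a directed path from terminal $1$ to terminal $b$, and renaming terminal $1$ as $N+1$.*

*Proof.* By the choice of the prefix $AuB$, every prefix of $u$ has at least as many $A$'s as $B$'s and at least as many $A$'s as $C$'s. Also $u$ has equally many $A$'s and $B$'s. So in $w$ the pair $(1,b)$ is a blue arc, and every $B$ or $C$ of $u$ is matched within $u$.

Call an arc *local* if it lies within $u$ or within $v$. The two words have the same local arcs. Let $x_1<\dots<x_m$, with $m\ge0$, be the positions of the $A$'s in $u$ whose red arcs are not local. In $w$, these arcs and the red arc from $1$ end in $v$, at positions $y_m<\dots<y_0$. Matching the remaining parentheses gives all the nonlocal arcs:

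| word | blue arc | red arc from the same $A$ | other red arcs, $1\le k\le m$ |
|---|---|---|---|
| $w$ | $(1,b)$ | $(1,y_0)$ | $(x_k,y_k)$ |
| $\operatorname{Pro}(w)$ | $(b,N+1)$ | $(b,y_m)$ | $(x_k,y_{k-1})$ |

In particular all parentheses of $\operatorname{Pro}(w)$ are matched, so it is again a Kreweras word.

(a) The first sentence follows from $b<y_0$ and $y_m<N+1$. The $A$ at $x_k$ has type $B$ in both words, since its blue arc ends in $u$ and its red arc ends in $v$. Every other $A$ in $u$ or $v$ keeps both of its arcs.

(b) In each network, consider the directed path formed by the nonlocal blue arc. No local arc meets it. Let $t_k$ be the vertex where the red arc from $x_k$ joins this path, and let $s_k$ be the vertex where the red arc to $y_k$ leaves it. By the table and (O), the two paths are

$$
\begin{aligned}
\text{in } G(w):&\qquad 1\to s_0\to t_1\to s_1\to\cdots\to t_m\to s_m\to b,\\
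\text{in } G(\operatorname{Pro}(w)):&\qquad b\to s_m\to t_m\to\cdots\to s_1\to t_1\to s_0\to N+1 .
\end{aligned}
$$

Once $1$ is renamed $N+1$, each is the reverse of the other.

It remains to see that the rest of the network is unchanged. In both networks the rest is made of the local arcs, the red segments from $x_k$ to $t_k$ $(1\le k\le m)$, and the red segments from $s_k$ to $y_k$ $(0\le k\le m)$. In both, the segment from $x_k$ crosses exactly the blue arcs within $u$ that pass over $x_k$. Likewise, the segment to $y_k$ crosses exactly the blue arcs within $v$ that pass over $y_k$. So the crossings off the path are the same. By (O), their order along each local arc or segment is the order of the same positions in $u$ or $v$ for both words. Thus the two networks agree off the path. ∎

Here is the picture for $m=2$. The vertical arrows are the red segments.

```
                y0          y1          y2
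                ↑           ↑           ↑
w:        1  →  s0 →  t1 →  s1 →  t2 →  s2 →  b
                      ↑           ↑
                      x1          x2

                y0          y1          y2
                ↑           ↑           ↑
Pro(w):  N+1 ←  s0 ←  t1 ←  s1 ←  t2 ←  s2 ←  b
                      ↑           ↑
                      x1          x2
```

## 4. Proof of the theorem

Write $\operatorname{Pro}^k(w)$ on positions $k+1,\dots,k+N$. Let $w'=\operatorname{Pro}^N(w)$, so that its $i$th letter $w'_i$ is at position $N+i$.

**Step 1: $w_i=A$ if and only if $w'_i=A$.**

By part (b) of the Lemma, $G(w')$ is obtained from $G(w)$ by $N$ successive reversals of directed paths between terminals, with each terminal $i$ renamed $N+i$. Such a reversal preserves the in-degree of every inner vertex. Let $D$ be the set of edges of $G(w)$ that point the opposite way in $G(w')$. Then at every inner vertex, as many edges of $D$ enter as leave.

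Suppose that $w_i=A$ and $w'_i\ne A$. By (G1), the edge leaving $i$ belongs to $D$. Start along it and keep following unused edges of $D$. We cannot get stuck at an inner vertex, so we reach a terminal $j\neq i$, and (G2) gives $i<j$. The reverse of this walk is a directed walk in $G(w')$ from $N+j$ to $N+i$, so (G2) also gives $j<i$. This is a contradiction.

Thus $w_i=A$ implies $w'_i=A$. The converse follows because both words have $n$ letters $A$.

**Step 2: the $B$'s and $C$'s are exchanged.**

Call a residue class of positions modulo $N$ a *site*, so that each site holds one letter at each time. Write $A_B$ and $A_C$ for an $A$ of type $B$ and of type $C$. By part (a) of the Lemma, a promotion changes exactly two sites, each by one step along the cycle

$$B\longrightarrow A_C\Longrightarrow C\longrightarrow A_B\Longrightarrow B .$$

The site of the first letter takes a double arrow, and the other changed site takes a single arrow.

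During $N$ promotions each site holds the first letter exactly once, so it takes exactly one double arrow. A site that starts at $B$ therefore ends at $C$ or at $A_B$, and Step 1 excludes $A_B$. In the same way, a site that starts at $C$ ends at $B$.

Hence $w'$ is $w$ with $B$ and $C$ exchanged. Applying this twice gives $\operatorname{Pro}^{6n}(w)=w$. ∎
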